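\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{The maximal $h$-vectors of an arbitrary socle-vector in embedding dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, let $R=k[x_1,\dots,x_r]$ have the standard grading, and let $A=R/I$ be a graded artinian algebra. We write $h=(h_0,\dots,h_e)$ for its {\it $h$-vector}, $h_n=\dim_kA_n$, and $s=(s_0=0,s_1,\dots,s_e)$ for its {\it socle-vector}, $s_n=\dim_k soc(A)_n$. A vector is {\it admissible for $(r,s)$} if it is the $h$-vector of an algebra with $h_1=r$ and socle-vector $s$. We compare vectors entry by entry. An algebra whose $h$-vector is the greatest admissible one is called {\it generalized compressed}.

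When enough initial entries of $s$ vanish, such algebras exist by the work of Iarrobino $[Ia]$ and of Fr\"oberg and Laksov $[FL]$; see $[KK]$ for a recent treatment. Arbitrary socle-vectors were first considered by Zanello $[Za1]$, who gave an upper-bound $H$ for the admissible vectors, together with three sufficient conditions for $H$ to be admissible. For $r=2$ the bound is always attained. In $[Za2]$ he showed that for $r=3$ there may be arbitrarily many maximal admissible vectors, and asked which pairs $(r,s)$ have a generalized compressed algebra. He answered this for $r=3$ when $s_e=1$ and $s$ has only one other non-zero entry, by means of Stanley's description $[St]$ of the Gorenstein $h$-vectors. We know of no later progress on this question.

Here we determine the maximal admissible vectors for $r=3$ and {\it every} socle-vector. Theorem A is a new family of inequalities between the $h$-vector and the socle-vector of any artinian quotient of $k[x_1,x_2,x_3]$. Theorem B shows that these are the only obstructions to making $h$ large. It gives an explicit finite list of admissible vectors, indexed by partitions into distinct parts, such that every admissible vector lies below one in the list. This yields the least upper-bound for each entry, and decides the existence of a generalized compressed algebra by a finite computation with integers. Theorem C replaces, for $r=3$, the sufficient conditions of $[Za1]$ by a necessary and sufficient one.

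For $r\geq4$ we enlarge the range in which $H$ is known to be admissible (Proposition 3.6), but we do not obtain a characterization. One valid for all $r$ would classify the Gorenstein $h$-vectors of socle degree four (Remark 3.8).

Several of our tools are classical. The common factor argument in Lemma 3.1 is that of Davis $[Da]$; related arguments are used for Gorenstein algebras in $[Za3]$. Inverse systems made of powers of linear forms, taken at generic or at special sets of points, appear in $[Ia]$, $[Za1]$, $[GHMS]$ and $[BI]$. Our sets of points are of the kind known as $k$-configurations.

\section{Definitions and preliminary results}

We assume $e>1$, and set $h_n=s_n=0$ for $n<0$ and $n>e$. Write $a_+=\max\{a,0\}$, $N(r,n)=\dim_kR_n$ and $N(n)=N(3,n)$.

Let $R$ act on $S=k[y_1,\dots,y_r]$ by differentiation. By the theory of Inverse Systems, the algebras $R/I$ correspond to the finitely generated graded submodules $M\subset S$, via $I=\Ann M$. Here $h_n=\dim M_n$, and $M$ has $s_n$ minimal generators of degree $n$. For a linear form $l$, the kernel of $l:M_n\to M_{n-1}$ is dual to $(A/lA)_n$.

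\head{Definition-Remark 2.1.} Given $h$ and $s$, put
$$\sigma(n)=\sum_{j<n}s_j,\qquad \delta_n=h_n-h_{n-1}+s_{n-1}.$$
For an algebra, $\delta_n=\dim M_n-\dim R_1M_n\leq\dim(A/lA)_n$. For $d\geq0$ put
$$P_d(n)=N(n)-N(n-d)=\sum_{m=0}^{d-1}(n+1-m)_+,\qquad \Phi_d(n)=\sum_{j\geq n}s_jP_d(j-n).$$
Thus $P_d$ is the Hilbert function of a plane curve of degree $d$, and $P_d(n)-P_d(n-1)=d$ for $n\geq d-1$. For $d\geq1$ the function $\Phi_d(n)+\sigma(n)$ is non-increasing in $n$, and we put
$$\varphi_d(n)=\Phi_d(n)-\Phi_{d-1}(n)=\sum_{j\geq n}s_j(j-n+2-d)_+.$$

Let $w^{\langle n\rangle}$ denote Macaulay's bound for the growth of $w$ from degree $n$ to degree $n+1$. If $0\leq w\leq N(n)$, then $w^{\langle n\rangle}=w+d$, where $d\leq n+2$ is the largest integer with $P_d(n)\leq w$.

\head{Theorem 2.2} (Zanello). Suppose that some vector is admissible for $(r,s)$. Define $H_0=1$, $H_1=r$ and
$$H_n=\min\Big\{(H_{n-1}-s_{n-1})^{\langle n-1\rangle},\ \sum_{j\geq n}s_jN(r,j-n)\Big\}.$$
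Then $h\leq H$ for every admissible $h$. Once the minimum is given by the second term, it is so in all higher degrees.

Let $c$ be the last degree with $H_c=N(r,c)$, and $t$ the last degree with $H_t<\sum_{j\geq t}s_jN(r,j-t)$. Then $H$ is admissible if $c=t+1$; or if $c=t$ and $s_c\leq(N(r,c)-H_{c+1})_+$; or if $c<t$ and $s_c\geq N(r,c)-c$.

\head{Proof.} See $[Za1]$, Thm. A, Rem. 3.1 and Thm. B.\qed

\head{Lemma 2.3.} Let $J\neq0$ be a proper homogeneous ideal of $R=k[x_1,x_2,x_3]$ of initial degree $a$. Let $l$ be a generic linear form, and $\gamma$ the Hilbert function of $R/(J,l)$. Then $\gamma(n)=n+1$ for $n<a$, and $\gamma$ is non-increasing from degree $a-1$ on. If $b\geq a$ and $\gamma(b-1)=\gamma(b)=D$, then $J_b$ has a greatest common divisor $f$ of degree $D$, and $R/(J:f,l)$ vanishes in degree $b-D$.

\head{Proof.} This is standard (cf. $[Da]$). Let bars denote reduction modulo $l$. A non-zero space $V$ of binary forms of the same degree has $\dim\bar R_1V\geq\dim V+1$, with equality only if $V$ consists of all the multiples, in that degree, of one form. This gives the monotonicity, and shows that $\bar J_b$ consists of all the multiples of a form of degree $D$ (if $b=a$, then $D=b$ and $\dim \bar J_b=1$). A generic line misses the finitely many common zeros of $J_b/f$, so that form is $\bar f$.\qed

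\medskip
For a point $Q\in\mathbb P^{r-1}$ with fixed coordinates, let $L_Q\in S_1$ be the form with these coefficients. A form $f\in R_a$, with $a\leq j$, sends $L_Q^j$ to $\frac{j!}{(j-a)!}f(Q)L_Q^{j-a}$. If $Y$ is a finite set with Hilbert function $H_Y$, then the powers $L_Q^n$, $Q\in Y$, span a space of dimension $H_Y(n)$.

\head{Lemma 2.4.} Let $V_1,\dots,V_\alpha\subset\mathbb P^{r-1}$ be irreducible varieties with dense $k$-points. For $T\subset\{1,\dots,\alpha\}$ let $H_T$ be the Hilbert function of $\bigcup_{d\in T}V_d$. Let $Y$ consist of $\mu_d$ generic points on each $V_d$. For integers $a_1,\dots,a_m\geq0$ put
$$\rho(a_1,\dots,a_m)=\min_T\Big\{\sum_jH_T(a_j)+\sum_{d\notin T}\mu_d\Big\}.$$
Then $H_Y(n)=\rho(n)$. If $H_Y(n)=|Y|$, then generic forms $G_j=\sum_{Q\in Y}\eta_{jQ}L_Q^{n+a_j}$, $j=1,\dots,m$, generate in degree $n$ a space of dimension $\rho(a_1,\dots,a_m)$.

\head{Proof.} Both assertions follow once we show that the map
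$$\bigoplus_jR_{a_j}\to k^Y,\qquad (f_j)\mapsto\Big(\sum_j\eta_{jQ}f_j(Q)\Big)_Q$$
has rank $\rho(a_1,\dots,a_m)$. The row indexed by $Q\in V_d$ is a generic member of an irreducible family of vectors spanning $W_d=\bigoplus_j(I(V_d)_{a_j})^\perp$. Minors are multilinear in the rows. So the rank is the largest one obtainable by choosing $\mu_d$ vectors in each $W_d$. By Rado's theorem on independent transversals $[Ra]$, this equals $\min_T\{\dim\sum_{d\in T}W_d+\sum_{d\notin T}\mu_d\}$. Finally, $\dim\sum_{d\in T}W_d=\sum_jH_T(a_j)$.\qed

\section{The main results}

We take $r=3$ unless otherwise stated. Our first result contains the necessary conditions.

\head{Theorem A.} Let $A$ be a graded artinian quotient of $k[x_1,x_2,x_3]$. If $0\leq n\leq i$ and $0\leq d\leq\delta_n$, then
$$h_i\leq\Phi_d(i)+\max_{n\leq a\leq i}\{h_a-P_d(a)\}.$$
In particular, taking $i=n$, we have $P_d(n)\leq\Phi_d(n)$.

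\medskip
Most of the work is in the following case.

\head{Lemma 3.1.} If $0\leq n\leq i$, $1\leq d\leq\delta_n$ and $\varphi_d(i)\leq n+1-d$, then
$$h_i\leq h_n-P_d(n)+\Phi_d(i).$$

\head{Proof.} Discarding the generators of $M$ of degree less than $n$ affects neither the hypotheses nor the conclusion. So we assume there are none. Write $M=F/U$, where $F$ is free with $s_j$ basis elements of degree $j$. As in $S$, multiplication by $R_a$ {\it lowers} degrees by $a$.

Let $U'$ be the submodule generated by the $U_a$ with $a\geq n-1$, and let $F'/U'$ be the torsion submodule of $F/U'$. Let $M'$ be the image of $F'$ in $M$, and put $J=\Ann M'$ and $h'_a=\dim M'_a$. The module $F/F'$ is torsion-free, and agrees with $M/M'$ in degrees $\geq n-1$. Hence $h_i-h'_i\leq h_n-h'_n$, and it is enough to prove
\begin{equation}\label{goal}
h'_i\leq h'_n-P_d(n)+\Phi_d(i).
\end{equation}
Let $l$ be a generic linear form, and let $\gamma$ be the Hilbert function of $R/(J,l)$. Put $\bar R=R/(l)$, $\bar F=F/lF$ and $\bar F'=F'/lF'$. Since $F/F'$ is torsion-free, $\bar F'$ embeds in $\bar F$. Let $\bar U'$ be the image of $U'$ in $\bar F$.

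\medskip\noindent{\it Step 1. We have $\gamma(n)\geq d$, and $h'_a-h'_{a-1}\geq d+\gamma(a)-\gamma(n)$ for $a\leq n$.}

Put $\nu=\dim(\bar F/\bar U')_{n-1}=\dim(M/lM)_{n-1}$. The kernel of $l$ on $M_n$ lies in $M'$, so $\delta_n=\gamma(n)-\nu$. Also
$$h'_a-h'_{a-1}=\gamma(a)-\dim(M'/lM')_{a-1}.$$
Thus it suffices to show that $\dim(M'/lM')_{a-1}\leq\nu$ for $a\leq n$.

Let $G/\bar U'$ be the torsion submodule of $\bar F/\bar U'$ over $\bar R$. Some form not divisible by $l$ kills $F'/U'$, so $\bar F'\subset G$. Hence $M'/lM'$ is a subquotient of $G/\bar U'$.

The module $G$ is free, because $\bar F/G$ is torsion-free and $\bar R$ has two variables. Its homogeneous basis elements have degrees $\geq n-1$, since $\bar U'$ has the same rank as $G$ and is generated in those degrees. Choose a maximal $\bar R$-independent set in $\bar U'_{n-1}$, and a linear form $l'\in\bar R$ not dividing its determinant with respect to a basis of $G$. This set generates $G/l'G$ in all degrees $\leq n-1$. Therefore $l'$ maps $(G/\bar U')_a$ onto $(G/\bar U')_{a-1}$ for $a\leq n$, and
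$$\dim(G/\bar U')_{a-1}\leq\dim(G/\bar U')_{n-1}\leq\nu .$$

\medskip\noindent{\it Step 2. The growth of $h'$.}

Let $\beta$ be the minimum of $n+1$ and the initial degree of $J$. Let $b$ be the largest index in $[\beta,n]$ with $\gamma(b-1)=\gamma(b)$; if there is none, let $b=\beta-1$. Put $D=\gamma(b)$. By Lemma 2.3, $\gamma$ decreases strictly on $[b,n]$, and so $d\leq D\leq b+1$. Summing the inequalities of Step 1 gives
\begin{equation}\label{conc}
h'_a-P_d(a)+\binom{n-a}{2}\leq h'_n-P_d(n)\qquad(b\leq a\leq n).
\end{equation}

\medskip\noindent{\it Step 3. The size of $F'$.}

For $m\geq0$ put $\pi(m)=\dim\bar F'_{i+m}=\dim F'_{i+m}-\dim F'_{i+m+1}$. Since $\bar F'\subset\bar F$, we have $\pi(m)\leq\varphi_{m+1}(i)$. Hence
$$\sum_{m<d}\pi(m)\leq\Phi_d(i),\qquad \pi(d-1)\leq n+1-d.$$
Let $\kappa$ be the largest among $b$ and the integers $a$ with $F'_{i+a}\neq0$. If $\kappa>b$, then $\bar F'_{i+\kappa}\neq0$, so $\pi(d-1)\geq\kappa+2-d$ because $\bar F'$ is torsion-free. Thus $b\leq\kappa\leq n$ in all cases. Now fix $m\geq d$.

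Suppose that $F'_{i+m}$ generates a module of rank one. Its elements are multiples of one element $\xi\in F$ with coprime coordinates, and $\xi\in F'$ since $F/F'$ is torsion-free. Then $F'$ agrees with $R\xi$ in degrees $\geq i+m$, and $\deg\xi\leq i+\kappa$. So $\pi(m)\leq(\kappa+1-m)_+$. This also holds if $F'_{i+m}=0$.

Suppose that the rank is at least two. Then two elements $\xi_1,\xi_2\in F'_{i+m}$ have a non-zero $2\times2$ minor. Complete $l$ to a generic basis $l,l',z$ of $R_1$. The elements $z\xi_1,z\xi_2$ are linearly independent modulo $(l,l')F$, so $\pi(m-1)\geq\pi(m)+2$. The same applies to all smaller indices, whence
$$\pi(m)\leq\pi(d-1)-2(m-d+1)\leq n+d-1-2m.$$

In either case $\pi(m)\leq(\kappa+1-m)_++(n+d-2-\kappa-m)_+$. Summing, we get for every $E\geq d$
\begin{equation}\label{size}
\sum_{m<E}\pi(m)\leq\Phi_d(i)+P_E(\kappa)-P_d(\kappa)+\binom{n-\kappa}{2}.
\end{equation}

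\medskip\noindent{\it Step 4. For some $E\geq d$,}
\begin{equation}\label{cut}
h'_i\leq h'_\kappa-P_E(\kappa)+\sum_{m<E}\pi(m).
\end{equation}

Note that $\sum_{m<E}\pi(m)=\dim(F'/fF')_i$ for any non-zero $f\in R_E$. For $E\gg0$, (\ref{cut}) reads $h'_i\leq h'_\kappa-N(\kappa)+\dim F'_i$.

If $\kappa>b$, take $0\neq\xi\in F'_{i+\kappa}$. The subspace $R_\kappa\xi$ of $F'_i$ has dimension $N(\kappa)$, and its image in $M'$ has dimension at most $\dim(R/J)_\kappa=h'_\kappa$. So $E\gg0$ works.

If $\kappa=b=\beta-1$, then $h'_\kappa=N(\kappa)$. When $J_\beta=0$, again $E\gg0$ works. Otherwise a non-zero $f\in J_\beta$ kills $M'$, and we take $E=\beta=D$, noting that $P_\beta(\beta-1)=N(\beta-1)$.

Finally let $\kappa=b\geq\beta$, and let $f$ be the form of degree $D$ given by Lemma 2.3. The algebra $R/(J:f)$ has inverse system $fM'$, and has dimension $h'_b-P_D(b)$ in degree $b-D$. By Lemma 2.3 its Hilbert function is non-increasing from that degree on. Hence $\dim(fM')_i\leq h'_b-P_D(b)$. Since $M'/fM'$ is a quotient of $F'/fF'$, we obtain (\ref{cut}) with $E=D$.

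\medskip
Now (\ref{goal}) follows from (\ref{cut}), (\ref{size}), and (\ref{conc}) with $a=\kappa$.\qed

\head{Proof of Theorem A.} We use induction on $d$, the case $d=0$ being trivial. Note that $d\leq\delta_n\leq n+1$. Let $a$ be the least index in $[n,i]$ maximizing $h_a-P_{d-1}(a)$. Then $\delta_a\geq d$: this is the hypothesis if $a=n$, and otherwise $h_a-h_{a-1}>d-1$.

If $\varphi_d(i)\leq a+1-d$, Lemma 3.1 gives $h_i\leq h_a-P_d(a)+\Phi_d(i)$. If not, then $\varphi_d(i)\geq a+2-d=P_d(a)-P_{d-1}(a)$, and by induction
$$h_i\leq\Phi_{d-1}(i)+h_a-P_{d-1}(a)\leq\Phi_d(i)+h_a-P_d(a).$$
This proves the theorem.\qed

\head{Remark 3.2.} Let $A$ be level of type $m$, that is, $s=(0,\dots,0,m)$. Taking $d=1$, we see that $h_n>h_{n-1}$ forces $n+1\leq m(e-n+1)$. For $m=1$ this is the unimodality of Gorenstein $h$-vectors in three variables $[St]$.

\medskip
We now define the list of vectors announced in the Introduction.

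\head{Definition-Remark 3.3.} Let $\lambda=(\lambda_1>\dots>\lambda_\alpha>0)$ be a partition with $\alpha\geq2$ and $\lambda_1\leq e+1$. Put
$$v_d=\lambda_d+d-2,\qquad T_d(\lambda)=\sum_{j>d}\lambda_j,\qquad H_\lambda(n)=\sum_{d=1}^\alpha\min\{\lambda_d,(n+2-d)_+\}.$$
Then $e\geq v_1\geq\dots\geq v_\alpha\geq\alpha-1$; set also $v_0=\infty$ and $v_{\alpha+1}=0$. Comparing term by term, for $0\leq d\leq\alpha$ we have
\begin{equation}\label{hl}
H_\lambda(n)\leq P_d(n)+T_d(\lambda),\quad\text{with equality if } v_{d+1}\leq n\leq v_d.
\end{equation}
In particular $H_\lambda(n)=|\lambda|$ for $n\geq v_1$. Define
$$p_d=T_d(\lambda)-\sigma(v_d),\qquad u_n=H_\lambda(n)-\sigma(n),\qquad B_n=\min_{1\leq d\leq\alpha}\{p_d+\Phi_d(n)\}.$$
Observe that $u_n+\sigma(n)$ is non-decreasing, while $B_n+\sigma(n)$ is non-increasing. We call $\lambda$ {\it feasible for $s$} if
$$p_1,\dots,p_\alpha\geq0,\qquad |\lambda|\geq s_1+\dots+s_e,\qquad u_{v_1}\leq B_{v_1}.$$
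In this case $p_\alpha=0$, and we define $h(\lambda)$ by
$$h(\lambda)_n=\min\{u_n,B_n\}\qquad(0\leq n\leq e).$$

\head{Theorem B.} Let $s$ be any socle-vector.
\begin{itemize}
\item[$i$)] If $\lambda$ is feasible, then $h(\lambda)$ is admissible for $(3,s)$.
\item[$ii$)] If $h$ is admissible for $(3,s)$, then $h\leq h(\lambda)$ for some feasible $\lambda$.
\end{itemize}
Hence the maximal admissible vectors are exactly the maximal ones among the $h(\lambda)$, and the largest admissible value of $h_n$ is $\max_\lambda h(\lambda)_n$. A generalized compressed algebra exists if and only if the finite set of the $h(\lambda)$ has a greatest element.

\medskip
We isolate the numerical part of $ii$), which will be used again.

\head{Lemma 3.4.} Let $h$ be an integer vector with $h_e=s_e$. Let $\alpha\geq2$ be such that $h_n=N(n)$ for $n<\alpha$, $\sigma(\alpha-1)=0$, and $\delta_n\leq\alpha$ for all $n$. Put $g(n)=h_n+\sigma(n)$. For $1\leq d\leq\alpha$, let $n_d$ be the least $n\geq\alpha-1$ maximizing $g(n)-P_{d-1}(n)$ on $[\alpha-1,\infty)$. Suppose that
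\begin{equation}\label{star}
h_i\leq h_{n_d}-P_d(n_d)+\Phi_d(i)\qquad(1\leq d\leq\alpha,\ n_d\leq i\leq e+1).
\end{equation}
Then $h\leq h(\lambda)$ for some feasible $\lambda$.

\head{Proof.} The function $g$ has first difference $\delta_n$ and is constant from degree $e$ on. So the $n_d$ exist, and $n_d\leq n_1\leq e$. For $0\leq d\leq\alpha$ put $q_d=\max_{n\geq\alpha-1}\{g(n)-P_d(n)\}$; the hypotheses give $q_\alpha=0$. Define
$$g^*(n)=\min_{0\leq d\leq\alpha}\{q_d+P_d(n)\}\quad(n\geq\alpha-1),\qquad g^*(n)=N(n)\quad(n<\alpha-1).$$
Then $g^*\geq g$ and $g^*(\alpha-1)=N(\alpha-1)$. On $[\alpha-1,\infty)$, $g^*$ is a minimum of linear functions of slopes $0,\dots,\alpha$. So its first difference begins $1,2,\dots,\alpha$, is then non-increasing, and is eventually zero. Let $v_d$ be the last degree in which this difference is at least $d$, and put $\lambda_d=v_d+2-d$. Then $g^*=H_\lambda$, and so $h_n\leq u_n$ for all $n$.

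We have $g^*(n_d)=g(n_d)=q_{d-1}+P_{d-1}(n_d)$. Hence $g^*(n_d+1)\leq g^*(n_d)+d-1$, so that $v_d\leq n_d\leq e$. The function $u_n-P_d(n)$ is non-increasing for $n\geq v_d$. By (\ref{hl}),
$$p_d=u_{v_d}-P_d(v_d)\geq h_{n_d}-P_d(n_d).$$
Thus (\ref{star}) gives $p_d\geq0$ (take $i=e+1$), and $h_i\leq B_i$ for $i\geq n_1$.

Moreover $|\lambda|=q_0=g(n_1)\geq g(e)=s_1+\dots+s_e$. For $n\leq n_1$ we get
$$u_n+\sigma(n)\leq|\lambda|=h_{n_1}+\sigma(n_1)\leq B_{n_1}+\sigma(n_1)\leq B_n+\sigma(n).$$
So $h_n\leq u_n\leq B_n$ in this range, which includes $n=v_1$. Therefore $\lambda$ is feasible and $h\leq h(\lambda)$.\qed

\head{Proof of Theorem B.} $ii$) Let $h$ be the $h$-vector of $R/I$, and let $\alpha$ be the initial degree of $I$. There is no socle in degrees below $\alpha-1$, and $\delta_n\leq\alpha$ by Definition-Remark 2.1 and Lemma 2.3. With the notation of Lemma 3.4, $\delta_{n_d}\geq d$. Indeed, this follows from the minimality of $n_d$ if $n_d\geq\alpha$, while $\delta_{\alpha-1}=\alpha$. For $a\geq n_d$ we have
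$$h_a-h_{n_d}\leq g(a)-g(n_d)\leq(d-1)(a-n_d).$$
So, when Theorem A is applied with $n=n_d$, the maximum is attained at $a=n_d$. This is (\ref{star}), and Lemma 3.4 applies.

\medskip
$i$) Let $\tau\leq e$ be the last degree with $u_\tau\leq B_\tau$. Then $\tau\geq v_1$, and $h(\lambda)_n$ equals $u_n$ for $n\leq\tau$ and $B_n$ for $n>\tau$. Put
$$w=u_\tau-s_\tau=|\lambda|-\sigma(\tau+1)\geq0.$$
Consider the integer vectors $\mu=(\mu_1,\dots,\mu_\alpha)$ with
$$0\leq\mu_d\leq\lambda_d,\qquad |\mu|=w,\qquad T_d(\mu)\leq p_d\quad(1\leq d\leq\alpha).$$
One such vector is obtained by removing $\sigma(\tau+1)$ units from $\lambda$, starting from the last part. Choose $\mu$ minimizing $\sum\mu_d^2$ (a familiar device for polymatroids, cf. $[Fu]$) and, subject to this, minimizing $\sum d\mu_d$. Then $\mu$ is non-increasing, since if $\mu_d<\mu_{d+1}$ we could move a unit from $\mu_{d+1}$ to $\mu_d$.

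\medskip\noindent{\it Claim.} For any finite list of integers $a_j\geq0$, with $\Psi_d=\sum_jP_d(a_j)$,
$$\min_{0\leq d\leq\alpha}\{T_d(\mu)+\Psi_d\}=\min\Big\{w,\ \min_{1\leq d\leq\alpha}\{p_d+\Psi_d\}\Big\}.$$

\noindent{\it Proof of claim.} The inequality $\leq$ is clear. Let $d$ be the least index attaining the minimum on the left. We are done if $d=0$ or $T_d(\mu)=p_d$, so assume $1\leq d<\alpha$ and $T_d(\mu)<p_d$. The differences $\psi_m=\Psi_m-\Psi_{m-1}=\sum_j(a_j+2-m)_+$ decrease strictly until they vanish. By the choice of $d$,
$$\psi_d<\mu_d,\qquad \mu_{d+1}\leq\psi_{d+1}.$$
If $\psi_d=0$, then $\mu_m=\psi_m=0$ for all $m>d$, and the left side equals $\Psi_\alpha=p_\alpha+\Psi_\alpha$, as required.

If $\psi_d>0$, then $\mu_{d+1}\leq\mu_d-2$. Let $d'>d$ be the first index with $T_{d'}(\mu)=p_{d'}$; it exists because $\alpha$ is such an index. If $\mu_m=\lambda_m$ for all $d<m\leq d'$, then $T_d(\mu)=T_d(\lambda)-\sigma(v_{d'})\geq p_d$, which is false. So $\mu_m<\lambda_m$ for some such $m$. Moving a unit from $\mu_d$ to $\mu_m$ preserves all the constraints and lowers the sum of squares. This contradiction proves the claim.

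\medskip
Take distinct lines $\ell_1,\dots,\ell_\alpha$ in $\mathbb P^2$. Let $X$ consist of $\lambda_d$ generic points on each $\ell_d$, and let $Y\subset X$ contain $\mu_d$ of those on $\ell_d$. Any $d$ of the lines have Hilbert function $P_d$, and $\lambda,\mu$ are non-increasing. So in Lemma 2.4 only the sets $T=\{1,\dots,d\}$ matter. In particular $H_X=H_\lambda$, by (\ref{hl}).

List the $\sigma(\tau+1)$ points of $X\setminus Y$, beginning with those on $\ell_\alpha$, then those on $\ell_{\alpha-1}$, and so on. For $0\leq n\leq\tau+1$, let $X_n$ be $X$ without the first $\sigma(n)$ points of the list. Thus $X_{\tau+1}=Y$.

Fix $0\leq n\leq\tau$, and let $d$ satisfy $v_{d+1}\leq n<v_d$. The first $\sigma(n+1)$ points of the list lie on $\ell_{d+1}\cup\dots\cup\ell_\alpha$. This is trivial for $d=0$, and for $d\geq1$ it follows from
$$T_d(\lambda)-T_d(\mu)\geq\sigma(v_d)\geq\sigma(n+1).$$
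After removing $m$ of these points, the Hilbert function in degree $n$ is at most $P_d(n)+T_d(\lambda)-m=H_X(n)-m$. It cannot be smaller, since each point imposes at most one condition. Hence
\begin{equation}\label{pts}
H_{X_n}(n)=u_n,\qquad H_{X_{n+1}}(n)=u_n-s_n\qquad(0\leq n\leq\tau).
\end{equation}
In particular $H_Y(\tau)=w=|Y|$.

Let $M$ be generated by the following forms: for each $n>\tau$, $s_n$ generic linear combinations of the $L_Q^n$ with $Q\in Y$; for each $n\leq\tau$, the $s_n$ powers $L_Q^n$ with $Q\in X_n\setminus X_{n+1}$. For $n>\tau$ we have $B_n<u_n\leq w$. So Lemma 2.4 and the claim, applied to the generators of degree $\geq n$ and to those of degree $>n$, give
$$\dim M_n=\min\{w,B_n\}=B_n,\qquad \dim R_1M_{n+1}=\min\{w,B_n-s_n\}=B_n-s_n.$$
In the same way $\dim R_1M_{\tau+1}=\min\{w,B_\tau-s_\tau\}=w$. Thus $R_1M_{\tau+1}$ is spanned by all the $L_Q^\tau$ with $Q\in Y$.

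By descending induction, for $n\leq\tau$ the spaces $R_1M_{n+1}$ and $M_n$ are spanned by the $L_Q^n$ with $Q\in X_{n+1}$ and $Q\in X_n$, respectively. Their dimensions are given by (\ref{pts}). So $R/\Ann M$ has $h$-vector $h(\lambda)$ and socle-vector $s$. Its embedding dimension is $u_1=3$, and the proof is complete.\qed

\head{Example 3.5.} Let $s=(0,0,1,2,1,1,1,1)$, for which $[Za1]$, Rem. 3.2 gives $H=(1,3,6,7,6,6,4,1)$. The partitions $(6,3,1)$ and $(5,3,1)$ are feasible, with $(p_1,p_2,p_3)=(0,0,0)$ and $(1,0,0)$ respectively. They give the admissible vectors
$$(1,3,6,7,6,6,3,1)\quad\text{and}\quad(1,3,6,7,6,5,4,1).$$
These are the only maximal ones. Indeed, if $h\leq H$ is admissible and $h_5=6$, then $\delta_5\geq1$, and Theorem A gives $h_6\leq\Phi_1(6)=3$. So this pair has no generalized compressed algebra.

\medskip
We return to the bound $H$ of Theorem 2.2. If $c=t$, put $\delta=s_c+H_{c+1}-N(r,c)$. Theorem 2.2 covers the cases $\delta\leq0$ and $s_c=0$. The next result goes further, in any embedding dimension.

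\head{Proposition 3.6.} Let $r$ be arbitrary, $c=t$ and $\delta\geq1$. Suppose that some irreducible variety $V\subset\mathbb P^{r-1}$ with dense $k$-points satisfies
$$H_V(c)+\delta\leq H_V(c+1)\leq\sum_{j>c}s_jH_V(j-c-1).$$
Then $H$ is admissible.

\head{Proof.} We have $H_V(c+1)\leq\sum_{j>c}s_jN(r,j-c-1)=H_{c+1}<N(r,c+1)$. Let $Y$ consist of $H_{c+1}$ points, of which $H_V(c)+\delta$ are generic on $V$ and the others are generic in $\mathbb P^{r-1}$. Lemma 2.4, applied to these two varieties, gives
$$H_Y(c+1)=|Y|,\qquad H_Y(c)=|Y|-\delta=N(r,c)-s_c.$$
For each $j>c$ take $s_j$ generic combinations of the $L_Q^j$, $Q\in Y$. By the same lemma and the hypothesis, they generate a space of dimension $|Y|$ in degree $c+1$. So they satisfy no relation in degree $c+1$, hence none in higher degrees, and they generate a space of dimension $H_Y(c)$ in degree $c$. Adding a basis of a complement in $S_c$ gives the required inverse system.\qed

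\head{Theorem C.} Let $r=3$, let $H$, $c$, $t$ be as in Theorem 2.2, and compute the numbers $\delta_n$ from $H$. For $1\leq d\leq c+1$ let $n_d$ be the last degree with $\delta_{n_d}\geq d$.
\begin{itemize}
\item[$i$)] $H$ is admissible if and only if
$$H_i\leq H_{n_d}-P_d(n_d)+\Phi_d(i)\qquad(1\leq d\leq c+1,\ n_d\leq i\leq e+1).$$
\item[$ii$)] If $c=t$, then $H$ is admissible if and only if either $\delta\leq0$ or $P_\delta(c+1)\leq\Phi_\delta(c+1)$.
\end{itemize}

\head{Proof.} $i$) Necessity is Theorem A with $n=n_d$, since $H_a-H_{a-1}\leq\delta_a<d$ for $a>n_d$.

For sufficiency, note that $H_n=N(n)$ for $n\leq c$, that $\sigma(c)=0$, and that $H_e=s_e$. We check that $(\delta_n)_+$ is non-increasing for $n\geq c$. We have $\delta_c=c+1$, and $\delta_{c+1}\leq c+1$ by Macaulay's bound and the choice of $c$. Let $n>c$. If $H_n$ is given by the second term in Theorem 2.2, then so are all later entries, and $\delta_a\leq0$ for $a>n$. Otherwise $H_n$ is given by Macaulay's bound. As $H_n<N(n)$, this means that $\delta_n\leq n$ and $H_{n-1}-s_{n-1}<P_{\delta_n+1}(n-1)$. Hence $H_n<P_{\delta_n+1}(n)$, and so $\delta_{n+1}\leq\delta_n$.

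It follows that the $n_d$ are those of Lemma 3.4 for $h=H$ and $\alpha=c+1$. Thus $H\leq h(\lambda)$ for some feasible $\lambda$. By Theorem B the vector $h(\lambda)$ is admissible, so it equals $H$.

$ii$) Here $\delta=\delta_{c+1}$, and necessity is the last assertion of Theorem A. Sufficiency follows from Theorem 2.2 if $\delta\leq0$. Otherwise apply Proposition 3.6 to the rational plane curve $x_1^\delta=x_2x_3^{\delta-1}$.\qed

\head{Example 3.7.} Let $r=3$, $e=12$, $s_{12}=2$, $s_7\leq10$, and let all other $s_j$ be zero. Then $c=t=7$, $\delta=s_7-6$ and
$$H=(1,3,6,10,15,21,28,36,30,20,12,6,2).$$
Theorem 2.2 gives admissibility for $s_7\leq6$. The inequality $P_\delta(8)\leq2P_\delta(4)$ holds for $\delta=1,2,3$ and fails for $\delta=4$. So $H$ is admissible exactly when $s_7\leq9$.

Now let $r=4$ and $s=(0,0,0,s_3,0,3)$ with $s_3\leq10$, so that $H=(1,4,10,20,12,3)$. Theorem 2.2 gives admissibility for $s_3\leq8$. Proposition 3.6, with $V$ a conic, gives it for $s_3=9$ and $s_3=10$ as well.

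\head{Remark 3.8.} Let $r$ be arbitrary and $s=(0,0,N(r,2)-a,0,1)$, where $a^{\langle2\rangle}\geq r$. Then $H=(1,r,N(r,2),r,1)$, and by Inverse Systems $H$ is admissible if and only if $(1,r,a,r,1)$ is a Gorenstein $h$-vector. So an analogue of Theorem C for all $r$ would determine all such vectors. As far as we know that problem is open; see $[MZ]$ for the case $r\leq17$.

\section*{References}

\noindent $[BI]$ M. Boij and A. Iarrobino: {\it Reducible family of height three level algebras}, arXiv:0707.2148.\\
$[Da]$ E.D. Davis: {\it Complete intersections of codimension 2 in $\mathbb P^r$: the Bezout-Jacobi-Segre theorem revisited}, Rend. Sem. Mat. Univ. Politec. Torino, 43, 333-353, 1985.\\
$[FL]$ R. Fr\"oberg and D. Laksov: {\it Compressed algebras}, Lecture Notes in Mathematics, 1092, 121-151, Springer-Verlag, 1984.\\
$[Fu]$ S. Fujishige: {\it Lexicographically optimal base of a polymatroid with respect to a weight vector}, Math. Oper. Res., 5, 186-196, 1980.\\
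$[GHMS]$ A.V. Geramita, T. Harima, J. Migliore and Y.S. Shin: {\it The Hilbert function of a level algebra}, Mem. Amer. Math. Soc., 186, 2007.\\
$[Ia]$ A. Iarrobino: {\it Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc., 285, 337-378, 1984.\\
$[KK]$ S.L. Kleiman and J.O. Kleppe: {\it Macaulay duality and its geometry}, arXiv:2210.10934.\\
$[MZ]$ J. Migliore and F. Zanello: {\it Stanley's nonunimodal Gorenstein $h$-vector is optimal}, Proc. Amer. Math. Soc., 145, 1-9, 2017.\\
$[Ra]$ R. Rado: {\it A theorem on independence relations}, Quart. J. Math., 13, 83-89, 1942.\\
$[St]$ R. Stanley: {\it Hilbert functions of graded algebras}, Adv. Math., 28, 57-83, 1978.\\
$[Za1]$ F. Zanello: {\it Extending the idea of compressed algebra to arbitrary socle-vectors}, arXiv:math/0411562.\\
$[Za2]$ F. Zanello: {\it Extending the idea of compressed algebra to arbitrary socle-vectors, II: cases of non-existence}, arXiv:math/0411563.\\
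$[Za3]$ F. Zanello: {\it Stanley's theorem on codimension 3 Gorenstein $h$-vectors}, Proc. Amer. Math. Soc., 134, 5-8, 2006.

\end{document}
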